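# A short proof of the Ballas–Long theorem on thin subgroups of SL(n+1,ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballas and Long proved that every arithmetic lattice of orthogonal type in SO(n,1) virtually embeds as a thin subgroup of infinitely many non-commensurable lattices in SL(n+1,ℝ). We give a short proof that treats compact and cusped quotients together. Beyond the standard construction of arithmetic lattices, it uses only Dirichlet's unit theorem and linear algebra in the hyperboloid model.

## 1. Introduction

A subgroup of a lattice in $\mathrm{SL}(n+1,\mathbb R)$ is *thin* if it has infinite index in the lattice and is Zariski dense in $\mathrm{SL}(n+1,\mathbb R)$.

Let $F\subset\mathbb R$ be a totally real number field with ring of integers $\mathcal O$. Call $a\in\mathcal O$ *admissible* if $a>0$ and $\sigma(a)<0$ for every non-identity embedding $\sigma:F\to\mathbb R$. Let $n\ge2$ and
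$$J=\operatorname{diag}(\alpha_1,\dots,\alpha_n,-1),\qquad \alpha_1,\dots,\alpha_n\text{ admissible}.$$
A subgroup of $\mathrm{SO}(J,\mathbb R)\cong\mathrm{SO}(n,1)$ commensurable with $\mathrm{SO}(J,\mathcal O)$ is an *arithmetic lattice of orthogonal type* over $F$.

**Theorem 1** (Ballas–Long [BL]). *Let $\Gamma_0$ be an arithmetic lattice of orthogonal type over $F$. There are a finite-index subgroup $\Gamma\le\Gamma_0$ and infinitely many lattices in $\mathrm{SL}(n+1,\mathbb R)$, pairwise non-commensurable even after conjugation, each containing a thin subgroup isomorphic to $\Gamma$. These lattices are cocompact if $F\ne\mathbb Q$ and non-cocompact if $F=\mathbb Q$.*

Ballas and Long write "$\Gamma_0$ is cocompact" in place of "$F\neq\mathbb Q$", and treat the two conditions as equivalent. They are equivalent except for anisotropic rational forms, which exist only for $n=2,3$. In Section 7 we recover their wording for $n=2$. For anisotropic rational forms with $n=3$, both their argument and ours give non-cocompact lattices, and neither gives cocompact ones.

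### Previous proofs and what is new

We use the same lattices and the same bending construction as [BL]. What is new is the proof that the construction works.

| Step | Used in [BL] | Used here |
|---|---|---|
| Embedded hypersurface | Bergeron's separability theorem, Selberg's lemma, a further cover to control cusps | A congruence modulo 3 |
| Injectivity | Convexity of the bent projective structure (Koszul, Marquis [Ma]) | One inclusion of cones (Lemma 4) |
| Infinite index | Virtually positive first Betti number, property (T) | The same inclusion |
| Zariski density, compact case | Benoist's theory of divisible convex sets, classification of symmetric cones, Mostow rigidity | One commutator identity |
| Zariski density, cusped case | Generalized cusps [BM], strong irreducibility, limit sets, Benoist's classification of transitive groups | The same identity |
| Non-commensurability | Asserted | One eigenvalue |

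I know of no other complete proof of Theorem 1. The sequel [Ba] quotes the convexity theorems and the density result of [BL], and uses Mostow rigidity for infinite index.

Several ideas below are borrowed.

- Projective bending is due to Johnson and Millson [JM]. We write it as a cocycle, as in [EM].
- Making hyperplanes disjoint by a congruence condition goes back to Millson [Mi]; see also [MV].
- The cone joining a hyperplane to its pole is the familiar picture behind convex bending [Kap, Ma, Go]. Our observation is that the nesting of these cones, checked in the *undeformed* hyperbolic space, already gives both injectivity and infinite index. No projective structure or invariant domain has to be built.
- Kassel [Kas, §6] proves density for bending in $\mathrm{SO}(n,2)$ by finding two conjugates of $\mathrm{SO}(n,1)$ in the Zariski closure, using a density lemma from [JM]. We follow that plan, but replace the lemma by a direct computation. Even the Borel density theorem is not needed.

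## 2. The lattices

Write $V=\mathbb R^{n+1}$, with standard basis $e_1,\dots,e_{n+1}$, and put $e=e_1$ and $f=e_{n+1}$. Let
$$\langle x,y\rangle=x^tJy,\qquad \mathbb H=\{x\in V:\langle x,x\rangle=-1,\ x_{n+1}>0\}.$$

**We may assume that no $\alpha_i$ is a square in $F$.** This is automatic if $F\ne\mathbb Q$. If $F=\mathbb Q$, we make rational changes of basis, which preserve the commensurability class of the integral group.

Suppose $\alpha_i$ is a square, and rescale so that $\alpha_i=1$. Put $b=\alpha_j$ for some $j\neq i$. For $t=1$ or $t=2$, the integer $c=1+bt^2$ is not a square: if $1+b=m^2$, then $1+4b$ lies strictly between $(2m-1)^2$ and $(2m)^2$. Since $b$ and $c$ are coprime, $bc$ is not a square either. Replacing $e_i,e_j$ by the orthogonal vectors $e_i+te_j$ and $e_j-bt\,e_i$ changes the coefficients $1,b$ to $c,bc$. Repeat until no square is left.

Now fix the finite-index subgroup
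$$\Gamma=\{\gamma\in\Gamma_0\cap\mathrm{SO}(J,\mathcal O):\ \gamma\mathbb H=\mathbb H,\ \ \gamma\equiv I \bmod 3\}.$$

**Lemma 2** (Pell's equation). *If $d$ is admissible and not a square in $F$, there are $x,y\in\mathcal O$ with $x^2-dy^2=1$ and $x+y\sqrt d>1$.*

*Proof.* Dirichlet's theorem says that the unit group of an order in a number field with $r$ real and $s$ complex places has rank $r+s-1$ [Ne, §I.12]. Let $m=[F:\mathbb Q]$. The field $F(\sqrt d)$ has $2$ real and $m-1$ complex places. So $\mathcal O[\sqrt d]^\times$ has rank $m$, while $\mathcal O^\times$ has rank $m-1$. Hence some unit $u\neq\pm1$ has relative norm $1$. One of $\pm u^{\pm1}$ exceeds $1$. ∎

Fix any admissible non-square $d$. Let $L=F(\sqrt d)\subset\mathbb R$, let $\tau$ be its non-trivial automorphism over $F$, and set
$$\Lambda_d=\{A\in\mathrm{SL}(n+1,\mathcal O_L):\ \tau(A)^tJA=J\}.$$
We use the following standard case of the Borel–Harish-Chandra theorem and Godement's compactness criterion ([BH], [Mo, §6.8]).

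> $\Lambda_d$ is a lattice in $\mathrm{SL}(n+1,\mathbb R)$. It is cocompact if and only if $F\ne\mathbb Q$.

(The special unitary group is $\mathrm{SL}(n+1,\mathbb R)$ at the identity place of $F$ and is compact at the other archimedean places. If $F=\mathbb Q$, the Hermitian form is an indefinite rational quadratic form in $2n+2\ge 6$ variables, so it is isotropic by Meyer's theorem.)

Clearly $\Gamma\subset\Lambda_d$. Take $u=x+y\sqrt d>1$ from Lemma 2. Since $\tau(u)=u^{-1}$, we also have
$$B=\operatorname{diag}(u^{-n},u,\dots,u)\in\Lambda_d .$$

## 3. Bending

For $v$ in the orbit $\Gamma e$, call the hyperplane $W_v=\mathbb H\cap v^\perp$ a *wall*.

**Lemma 3.** *Distinct vectors of $\Gamma e$ have disjoint walls. A compact subset of $\mathbb H$ meets only finitely many walls.*

*Proof.* Let $v\in\Gamma e$, and let $a\in1+3\mathcal O$ be its first coordinate. For $\sigma\ne\mathrm{id}$, the form $\sigma(J)$ is definite and takes the same value at $\sigma(v)$ as at $e$. So $\sigma(v)$ lies on a fixed ellipsoid, and $|\sigma(a)|\le1$.

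Suppose $p\in W_v\cap W_e$. Then $v$ and $e$ have equal length in the positive definite space $p^\perp$, so $|a|\le1$ by Cauchy–Schwarz. All conjugates of the algebraic integer $(a-1)/3$ now have absolute value less than $1$, so $a=1$. Thus $\langle v-e,v-e\rangle=0$ in $p^\perp$, and $v=e$. Translating by $\Gamma$ gives the first claim.

If $W_v$ meets a given compact set, then $v$ lies in a bounded set, since $\langle v,v\rangle=\alpha_1$. The vectors $\sigma(v)$ are bounded too. Only finitely many $v\in\mathcal O^{n+1}$ satisfy these bounds. ∎

Call the components of the complement of the walls in $\mathbb H$ *chambers*. Form the graph with a vertex for each chamber and an edge for each wall, joining the two chambers that the wall borders. By Lemma 3 this graph is well defined and connected. It is a tree, because every wall separates $\mathbb H$.

For $v=\gamma e$ put $B_v=\gamma B\gamma^{-1}\in\Lambda_d$. This map multiplies $v$ by $u^{-n}$ and $v^\perp$ by $u$, so it depends only on $v$. By Lemma 3, $v$ is determined by $W_v$. Label the crossing of $W_v$ from $\langle\cdot,v\rangle<0$ to $\langle\cdot,v\rangle>0$ by $B_v$, and the opposite crossing by $B_v^{-1}$.

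For chambers $D,D'$, let $c(D,D')$ be the product, from left to right, of the labels along the path from $D$ to $D'$ in the tree. Backtracking cancels and the labels are equivariant, so
$$c(D,D')\,c(D',D'')=c(D,D''),\qquad c(\gamma D,\gamma D')=\gamma\, c(D,D')\,\gamma^{-1}.$$
Let $D_-$ and $D_+$ be the chambers bordering $W_e$ on the sides $x_1<0$ and $x_1>0$. The two identities show that
$$\rho(\gamma)=c(D_-,\gamma D_-)\,\gamma$$
defines a homomorphism $\rho:\Gamma\to\Lambda_d$. Moreover,
$$\rho(\gamma)=\gamma\ \text{ if }\gamma D_-=D_-,\qquad \rho(\gamma)=B\gamma B^{-1}\ \text{ if }\gamma D_+=D_+. \tag{1}$$
For the second formula, note that $c(D_-,\gamma D_-)=c(D_-,D_+)\,c(\gamma D_+,\gamma D_-)=B\gamma B^{-1}\gamma^{-1}$.

## 4. Injectivity and infinite index

**Lemma 4.** *If $D\ne D'$ are chambers and $x\in D'$, then $c(D,D')\,x\notin\mathbb R_{>0}D$.*

*Proof.* Let $K$ be the closure of $\mathbb R_{>0}\mathbb H$, the solid future light cone. It is convex. A vector $z$ with $\langle z,z\rangle\le0$ lies in $K$ if and only if $\langle z,p\rangle\le0$ for one, equivalently every, $p\in\mathbb H$.

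Let $W_1,\dots,W_k$ be the walls crossed, in order, from $D$ to $D'$. Let $w_i$ be the unit normal of $W_i$ with $\langle x,w_i\rangle>0$, and choose $p_i\in W_i$. Then $\langle\cdot,w_i\rangle>0$ on $W_{i+1}$, and $\langle\cdot,w_{i+1}\rangle<0$ on $W_i$. Define convex cones
$$C_i=(K\cap w_i^\perp)+\mathbb R_{\ge0}\,w_i .$$

**(a)** *If $y\in K$ and $\langle y,w_i\rangle\ge0$, then $y\in C_i$.*

Write $y=z+aw_i$ with $z\perp w_i$, so that $a\ge0$. Then $\langle z,z\rangle=\langle y,y\rangle-a^2\le0$ and $\langle z,p_i\rangle=\langle y,p_i\rangle\le0$. Hence $z\in K$.

**(b)** *$C_{i+1}\subset C_i$.*

The cone $K\cap w_{i+1}^\perp$ is the closure of $\mathbb R_{>0}W_{i+1}$, so it lies in $C_i$ by (a). It remains to show that $w_{i+1}\in C_i$.

Write $w_{i+1}=z+aw_i$ with $z\perp w_i$. If $|a|<1$, then $w_i$ and $w_{i+1}$ span a positive definite plane. Its orthogonal complement then meets $\mathbb H$, contradicting the disjointness of the walls. Hence $\langle z,z\rangle=1-a^2\le0$. Also $\langle z,p_i\rangle=\langle w_{i+1},p_i\rangle<0$, so $z\in K$. Finally,
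$$0=\langle w_{i+1},p_{i+1}\rangle=\langle z,p_{i+1}\rangle+a\langle w_i,p_{i+1}\rangle .$$
Here $\langle z,p_{i+1}\rangle\le0$ and $\langle w_i,p_{i+1}\rangle>0$, so $a\ge0$. This proves (b).

Now $c(D,D')=T_1\cdots T_k$, where the label $T_i$ acts by positive scalars on $w_i^\perp$ and on $\mathbb Rw_i$. Thus $T_iC_i=C_i$. By (a), $x\in C_k$. Applying $T_k,\dots,T_1$ in turn and using (b) gives $c(D,D')x\in C_1$. But $\langle\cdot,w_1\rangle$ is non-negative on $C_1$ and negative on $D$. ∎

For $x\in D_-$ we have $\rho(\gamma)x=c(D_-,\gamma D_-)(\gamma x)$, with $\gamma x\in\gamma D_-$. So Lemma 4 and (1) give:
$$\text{if }\rho(\gamma)x\in\mathbb R_{>0}D_-\text{ for some }x\in D_-,\text{ then }\rho(\gamma)=\gamma. \tag{2}$$

**The homomorphism $\rho$ is injective.** If $\rho(\gamma)=I$, then (2) gives $\gamma=I$.

**The group $\rho(\Gamma)$ has infinite index in $\Lambda_d$.** Otherwise $B^k=\rho(\gamma)$ for some $k\ge1$ and $\gamma\in\Gamma$. The matrix $B^k$ preserves the ray through $f\in W_e$ and the half-space $x_1<0$. Near $f$, the chamber $D_-$ coincides with $\mathbb H\cap\{x_1<0\}$. So $B^kx\in\mathbb R_{>0}D_-$ for all $x\in D_-$ close enough to $f$. By (2), $B^k=\gamma$. This is impossible, because $B^k$ does not preserve $\langle\cdot,\cdot\rangle$.

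## 5. Zariski density

For a subgroup $\Delta\le\mathrm{SL}(n+1,\mathbb R)$, let $\operatorname{Lie}(\Delta)$ be the Lie algebra of its Zariski closure. Write $\Gamma_v$ and $\Gamma_D$ for the stabilizers in $\Gamma$ of a vector $v$ and a chamber $D$.

For $x,y\in V$, let $x\wedge y$ be the linear map $t\mapsto\langle y,t\rangle x-\langle x,t\rangle y$. These maps span $\mathfrak{so}(J)$. Direct computation gives
$$[x\wedge z,\ y\wedge z]=-\langle z,z\rangle\,x\wedge y\qquad\text{for }x,y\perp z .$$
Let $U\subset V$ be a subspace and let $z\in U$ be non-null, so that $U=\mathbb Rz\oplus(U\cap z^\perp)$. The identity shows:
$$\text{a Lie algebra containing }U\wedge z\text{ contains }U\wedge U. \tag{3}$$

**Step 1: $\operatorname{Lie}(\Gamma_v)\supset v^\perp\wedge v^\perp$ for every $v\in\Gamma e$.**

For $1\le i\le n$, take $x,y$ from Lemma 2 applied to $\alpha_i$. Consider the map
$$e_i\mapsto xe_i+\alpha_iyf,\qquad f\mapsto ye_i+xf$$
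that fixes the other basis vectors. It lies in $\mathrm{SO}(J,\mathcal O)$ and is a non-trivial translation along the geodesic $\mathbb H\cap\operatorname{span}(e_i,f)$. Some positive power $g_i$ of it lies in $\Gamma$.

The group generated by $g_i$ is an infinite subgroup of the one-dimensional group $\mathrm{SO}(\operatorname{span}(e_i,f))$. So the Lie algebra of its Zariski closure is $\mathbb R\,e_i\wedge f$. Since $g_2,\dots,g_n$ fix $e$, the algebra $\operatorname{Lie}(\Gamma_e)$ contains $e^\perp\wedge f$. By (3), it contains $e^\perp\wedge e^\perp$. Conjugating by $\Gamma$ gives the claim.

**Step 2: $\operatorname{Lie}(\Gamma_D)=\mathfrak{so}(J)$ for $D=D_-$ and $D=D_+$.**

The points $g_1f$ and $g_1^{-1}f$ lie on walls, and they are on opposite sides of $W_e$. So $D$ is not an entire half-space, and it is bordered by a second wall $W_v$. Both $\Gamma_e$ and $\Gamma_v$ preserve $D$, because each preserves a wall bordering $D$ and both sides of that wall.

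The space $e^\perp\cap v^\perp$ contains a non-null vector $z$:

- If $n\ge3$, it has dimension at least $2$, whereas totally isotropic subspaces of $V$ have dimension at most $1$.
- If $n=2$, it is spanned by a vector $(0,s,t)$ with $s,t\in F$. We have $\alpha_2s^2-t^2\ne0$, because $\alpha_2$ is not a square.

By Step 1, $\operatorname{Lie}(\Gamma_D)$ contains $(e^\perp+v^\perp)\wedge z=V\wedge z$. Now apply (3).

**Step 3: $\rho(\Gamma)$ is Zariski dense.**

By (1) and Step 2, $\operatorname{Lie}(\rho(\Gamma))$ contains both $\mathfrak{so}(J)$ and $B\,\mathfrak{so}(J)B^{-1}$. Write $E_{ij}$ for the matrix units. For each $j\ge2$, this algebra contains
$$e\wedge e_j=J_{jj}E_{1j}-\alpha_1E_{j1}\quad\text{and}\quad B(e\wedge e_j)B^{-1}=u^{-(n+1)}J_{jj}E_{1j}-u^{n+1}\alpha_1E_{j1}.$$
Since $u>1$, it contains $E_{1j}$ and $E_{j1}$. These matrices generate $\mathfrak{sl}(n+1,\mathbb R)$, which proves density.

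Thus **for every admissible non-square $d$, the group $\rho(\Gamma)\cong\Gamma$ is thin in $\Lambda_d$.**

## 6. Infinitely many commensurability classes

Suppose that $\Lambda_d$ is commensurable with a conjugate of $\Lambda_{d'}$, and put $L'=F(\sqrt{d'})$. Then some $B^k$ with $k\ge1$ is conjugate to a matrix over $L'$. So its characteristic polynomial
$$(X-u^{-nk})(X-u^k)^n$$
lies in $L'[X]$. The monic greatest common divisor of this polynomial and its derivative is $(X-u^k)^{n-1}$. As $n\ge2$, it follows that $u^k\in L'$. But $\tau(u^k)=u^{-k}\ne u^k$, so $L=F(u^k)\subset L'$. Hence $L=L'$.

It remains to find infinitely many fields $L$. For every rational prime $p$, the element $p\alpha_1$ is admissible. The compositum of the fields $F(\sqrt{p\alpha_1})$ contains $\sqrt{2p}$ for every $p$, so it has infinite degree. Hence these fields include infinitely many distinct quadratic extensions of $F$. This completes the proof of Theorem 1. ∎

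## 7. The word "cocompact" in the original statement

The lattice $\Gamma_0$ is cocompact exactly when $J$ is anisotropic over $F$. This always holds if $F\ne\mathbb Q$. By Meyer's theorem, it never holds if $F=\mathbb Q$ and $n\ge4$. So Theorem 1 gives the statement of [BL] word for word, with cocompact lattices for cocompact $\Gamma_0$ and non-cocompact lattices otherwise, unless $J$ is an anisotropic rational form and $n\in\{2,3\}$.

For $n=2$ that wording also follows. A cocompact $\Gamma_0$ is virtually the fundamental group of a closed orientable hyperbolic surface, and any two such surfaces have homeomorphic finite covers. A finite-index subgroup of a thin group is thin. So it suffices to apply Theorem 1 to $\operatorname{diag}(\sqrt2,\sqrt2,-1)$ over $\mathbb Q(\sqrt2)$.

There remain the anisotropic rational forms with $n=3$, such as $\operatorname{diag}(7,7,7,-1)$. They are overlooked by the assertion in [BL, §2.1] that $\mathrm{SO}(J,\mathcal O)$ is cocompact only if $F\ne\mathbb Q$. Theorem 1 applies to these forms and gives infinitely many non-commensurable lattices containing a thin copy of $\Gamma$. But these lattices, like those constructed in [BL], are of the form $\Lambda_d$ with $F=\mathbb Q$, so they are not cocompact. I do not know whether cocompact lattices can always be found in this case.
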